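\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amssymb,amsfonts,amsmath,cite}

\def\Tc{{\mathcal T}}
\def\Pc{{\mathcal P}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{\LARGE A Short Proof of Indexability and of the Closed-Form\\ Whittle's Index for Dynamic Multichannel Access}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the restless bandit whose arms are two-state Markov channels, observed only when sensed. Liu and Zhao proved that it is indexable and found Whittle's index in closed form under the discounted and the average reward criteria. We give a short proof of this result for all transition probabilities and all discount factors. When the two actions are equally good at a belief, a certain affine function vanishes at that belief. Two linear equations then determine its slope and the subsidy. Each belief therefore has only one indifference subsidy, and indexability follows from the intermediate value theorem. The proof does not solve for the value function, needs no bound on the passive time, and treats positively and negatively correlated channels together. It gives a single formula for the index. This formula is monotone in the discount factor, which leads to the result under the average reward criterion.
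\end{abstract}

\begin{IEEEkeywords}
Restless multi-armed bandit, indexability, Whittle's index, Gilbert-Elliott channel, opportunistic access.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Restless Bandits and Whittle's Index}

In a restless multi-armed bandit, a player activates $K$ of $N$ arms in each slot, and every arm may change state whether or not it is activated. The general problem is PSPACE-hard~\cite{PT}. Whittle~\cite{Whittle} proposed to pay each arm a subsidy for being passive, and to rank the arms by the subsidy at which passivity becomes optimal. The ranking is meaningful if a state that is passive under some subsidy stays passive under all larger ones. This property, called \emph{indexability}, can fail, and proving it is usually the hard step in applying Whittle's policy.

\subsection{Dynamic Multichannel Access}

In the multichannel access problem, each arm is a channel that moves between a good and a bad state as a Markov chain. Sensing a channel reveals its state and earns a reward if the state is good. The main result of Liu and Zhao~\cite{LZ} is that this bandit is indexable and that its index has a closed form. It is stated in their Theorems~1 and~2 for the discounted reward criterion, and in their Theorem~4 for the average reward criterion.\footnote{We use the numbering of the arXiv version of~\cite{LZ}.}

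\subsection{Main Results}

We give a new proof of these three theorems. In~\cite{LZ}, indexability is established first, and the index is then found by solving the equation that makes the two actions equally good. We reverse the order. We show, without assuming indexability, that this equation has at most one solution in the subsidy. The advantage of activation is continuous in the subsidy, so it changes sign exactly once.

What makes this easy is the choice of unknowns. Instead of values of the value function, we use the subsidy $m$ and the slope $a$ of one affine function. Indifference at a belief $\omega$ forces
\[
m=a(\omega+I_0),\qquad 1-m=a(1-\omega-I_1),
\]
where $I_0$ and $I_1$ are explicit and do not depend on $m$. The sum of the two equations is $1=a(1+I_0-I_1)$. The system therefore cannot be degenerate, and there is no inequality left to verify. The same computation gives the index, $(\omega+I_0)/(1+I_0-I_1)$.

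Under the discounted reward criterion, the whole argument is Lemma~\ref{lem:basic}, Lemma~\ref{lem:tie} and Theorem~\ref{thm:disc}. It starts from the Bellman equation and uses no other result on bandits. The quantities $I_0$ and $I_1$ are polynomials in the discount factor with nonnegative coefficients. It follows that the optimal policies converge monotonically as the discount factor tends to $1$, and a standard limit gives the average reward result (Theorem~\ref{thm:avg}).

\subsection{Related Work}

The proof in~\cite{LZ} shows that a threshold policy is optimal and computes the value function and the discounted passive time, in several regions for each sign of the correlation. It then compares the derivatives of the two action values with respect to the subsidy. In the hardest region, this comparison is an inequality in four parameters, which is proved by further differentiation. The average reward case uses a separate argument for the convergence of the thresholds and a theorem of Dutta~\cite{Dutta}. Le Ny, Dahleh and Feron~\cite{LDF} obtained the discounted result independently. They too establish a threshold structure and then study the threshold as a function of the subsidy (see the account in~\cite[Sec.~1.3]{NM20}).

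Ni\~no-Mora~\cite{NM20} took a different route through partial conservation laws. It rests on a general verification theorem, whose hypotheses are positivity of a marginal work metric, continuity and monotonicity of a candidate index, and a Stieltjes integral identity. These are checked for the channel model in~\cite[Sec.~12.2]{NM20}. The analysis was recently carried over to the average reward criterion for positively correlated channels~\cite[Sec.~5.2]{NM26}. Our proof needs neither the verification theorem nor any of the three checks.

The model has been extended to reset processes~\cite{LWZ}, to action-dependent transitions~\cite{Mate}, and to more than two channel states~\cite{Liu}. In~\cite{Mate}, indexability is derived from the optimality of threshold policies by an induction over a finite set of beliefs. In~\cite{Liu}, it is derived from a condition on the passive time, for discount factors up to $1/2$.

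Several of our ingredients come from these works. Convexity of the value function goes back to Sondik~\cite{Sondik}. The threshold argument in Lemma~\ref{lem:basic} is that of~\cite{LZ,LDF}, and the use of crossing times follows~\cite{LZ}. The description of indexability by a unique indifference subsidy is the one adopted in~\cite{NM20,NM26}. The limit in Appendix~A is the vanishing discount method of Ross~\cite{Ross}. The values of the index are due to~\cite{LZ,LDF}. Our contribution is Lemma~\ref{lem:tie} and its use in place of a monotonicity argument.

\subsection{Organization}

Sec.~\ref{sec:model} gives the model, and Sec.~\ref{sec:index} defines indexability. Sec.~\ref{sec:disc} and Sec.~\ref{sec:avg} treat the two reward criteria. Sec.~\ref{sec:ident} records the consequence for identical channels, and Sec.~\ref{sec:concl} concludes. Appendix~B checks that our formula agrees with the expressions in~\cite{LZ}.

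\section{Problem Statement and Restless Bandit Formulation}\label{sec:model}

There are $N$ independent channels, and $K$ of them are sensed in each slot. Each channel is a Markov chain on $\{0,1\}$. Sensing channel $i$ reveals its state and earns $B_i>0$ if that state is $1$. Indexability concerns one arm at a time, so we fix a channel, with arbitrary transition probabilities $p_{01},p_{11}\in[0,1]$. We take its rate to be $1$. For rate $B_i$, all rewards, subsidies and indices below are multiplied by $B_i$.

The state of the arm is the \emph{belief} $x\in[0,1]$, the conditional probability that the channel is in state~$1$. If the arm is active (sensed), the expected reward is $x$, and the next belief is $p_{11}$ with probability $x$ and $p_{01}$ otherwise. If the arm is passive, the next belief is
\[
\Tc(x)=p_{01}+\rho x,\qquad \rho=p_{11}-p_{01}\in[-1,1].
\]
Let $\omega_o=p_{01}/(1-\rho)$ be the stationary belief, with $\omega_o=0$ if $\rho=1$. Since $\Tc^k(x)-\omega_o=\rho^k(x-\omega_o)$,
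\begin{equation}\label{eq:drift}
x\ge\omega_o\ \Rightarrow\ \Tc^k(x)\le x\ \text{ for all }k,
\qquad\qquad
x<\omega_o\ \Rightarrow\ \Tc(x)>x .
\end{equation}

\section{Indexability and Whittle's Index}\label{sec:index}

Suppose that the arm receives a subsidy $m\in\mathbb R$ in each passive slot. For a discount factor $0\le\beta<1$, the value function $V=V_{\beta,m}$ is the unique bounded solution of the Bellman equation
\begin{equation}\label{eq:V}
V(x)=\max\big\{x+\beta\big(xV(p_{11})+(1-x)V(p_{01})\big),\ m+\beta V(\Tc(x))\big\},
\end{equation}
whose right-hand side is a contraction in the supremum norm. Let $\Delta(x)=\Delta_{\beta,m}(x)$ be the first (active) term in the maximum minus the second (passive) term. We call it the \emph{advantage of activation}. The \emph{passive set} is $\Pc_\beta(m)=\{x:\Delta_{\beta,m}(x)\le0\}$.

\begin{definition}\label{def:index}
An arm is \emph{indexable} if its passive set grows monotonically from $\emptyset$ to $[0,1]$ as $m$ goes from $-\infty$ to $+\infty$. \emph{Whittle's index} of a belief $\omega$ is then the infimum of the subsidies whose passive set contains $\omega$. The bandit is indexable if all its arms are.
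\end{definition}

It is convenient to subtract the value of staying passive forever. With $U=V-m/(1-\beta)$, equation~\eqref{eq:V} becomes
\begin{equation}\label{eq:U}
U(x)=\max\{A(x),\ \beta U(\Tc(x))\},\qquad
A(x)=x-m+\beta\big(xU(p_{11})+(1-x)U(p_{01})\big).
\end{equation}
The function $A$ is affine, and $\Delta(x)=A(x)-\beta U(\Tc(x))$.

\section{Whittle's Index under Discounted Reward Criterion}\label{sec:disc}

\subsection{Properties of the Advantage of Activation}

We begin with some standard facts.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{itemize}
\item[(a)] $U$ is convex in $x$, Lipschitz in $x$ with constant $1/(1-\beta|\rho|)$, and Lipschitz in $m$ with constant $1/(1-\beta)$. Hence $\Delta$ is concave in $x$ and continuous in $(x,m)$.
\item[(b)] $\Delta(s)=s-m$ for $s\in\{0,1\}$.
\item[(c)] $\Delta(x)\ge x-m$ for all $x$, with equality if $m\ge1$.
\item[(d)] If $m<1$ and $\Delta(x)\ge0$, then $\Delta(y)>0$ for all $y\in(x,1]$.
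\end{itemize}
\end{lemma}

\begin{IEEEproof}
The zero function has the three properties of $U$ listed in (a). The right-hand side of~\eqref{eq:U} preserves them, so its fixed point has them too. Part (b) holds because $\Tc(0)=p_{01}$ and $\Tc(1)=p_{11}$. The inequality in (c) follows from (b) and concavity. If $m\ge1$, then $U=0$ solves~\eqref{eq:U}, which gives the equality. Part (d) follows from concavity and $\Delta(1)=1-m>0$.
\end{IEEEproof}

\subsection{Uniqueness of the Indifference Subsidy}

Fix a belief $\omega$. For each of the two extreme beliefs $s\in\{0,1\}$, define the crossing time
\[
k_s=\min\{k\ge1:\ \Tc^k(s)>\omega\},\qquad \min\emptyset=\infty,
\]
and set
\begin{equation}\label{eq:I}
I_s=\begin{cases}
\beta^{k_s}\big(\Tc^{k_s}(s)-\omega\big), & \text{if }\omega\ge\omega_o,\\[0.4em]
\displaystyle\sum_{1\le j<k_s}\beta^{j}\big(\omega-\Tc^{j}(s)\big), & \text{if }\omega<\omega_o .
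\end{cases}
\end{equation}
Here and below, a term with the factor $\beta^{k_s}$ is read as $0$ if $k_s=\infty$. Note that $I_0$ and $I_1$ do not depend on $m$. The next lemma is the key step.

\begin{lemma}\label{lem:tie}
If $\omega<1$ and $\Delta_{\beta,m}(\omega)=0$, then $1+I_0-I_1\ne0$ and
\[
m=\frac{\omega+I_0}{1+I_0-I_1}.
\]
\end{lemma}

\begin{IEEEproof}
By Lemma~\ref{lem:basic}(c) we have $m<1$. By Lemma~\ref{lem:basic}(d), $\Delta$ is positive to the right of $\omega$ and negative to its left. Thus
\begin{equation}\label{eq:thr}
U(x)=A(x)\ \text{ for }x\ge\omega,\qquad U(x)=\beta U(\Tc(x))\ \text{ for }x\le\omega .
\end{equation}
Following the passive trajectory of $s$ until it crosses $\omega$, we get $\beta U(\Tc(s))=\beta^{k_s}A(\Tc^{k_s}(s))$. This also holds when $k_s=\infty$, since $U$ is bounded. Lemma~\ref{lem:basic}(b) now reads
\begin{equation}\label{eq:end}
s-m=A(s)-\beta^{k_s}A(\Tc^{k_s}(s)),\qquad s=0,1.
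\end{equation}
We claim that there is a real number $a$ such that
\begin{equation}\label{eq:two}
s-m=a\,(s-\omega-I_s),\qquad s=0,1.
\end{equation}

\begin{itemize}
\item \emph{Case 1: $\omega\ge\omega_o$.}
By~\eqref{eq:drift} and~\eqref{eq:thr}, $A(\omega)=U(\omega)=\beta^kU(\Tc^k(\omega))$ for every $k$, so $A(\omega)=0$. As $A$ is affine, $A(x)=a(x-\omega)$ for some $a$. Substituting this in~\eqref{eq:end} gives~\eqref{eq:two}.

\item \emph{Case 2: $\omega<\omega_o$.}
By~\eqref{eq:drift} and~\eqref{eq:thr}, $A(\omega)=\beta U(\Tc(\omega))=\beta A(\Tc(\omega))$. The affine function $A(x)-\beta A(\Tc(x))$ thus vanishes at $\omega$, and it equals $a(x-\omega)$ for some $a$. The right-hand side of~\eqref{eq:end} is the telescoping sum
\[
\sum_{0\le j<k_s}\beta^j\Big(A(\Tc^j(s))-\beta A(\Tc^{j+1}(s))\Big)
=a\sum_{0\le j<k_s}\beta^j\big(\Tc^j(s)-\omega\big)=a\,(s-\omega-I_s).
\]
\end{itemize}

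The equations~\eqref{eq:two} are $m=a(\omega+I_0)$ and $1-m=a(1-\omega-I_1)$. Their sum is $1=a(1+I_0-I_1)$, and the lemma follows.
\end{IEEEproof}

\subsection{Indexability and Whittle's Index}

\begin{theorem}\label{thm:disc}
For all $p_{01},p_{11}\in[0,1]$ and $0\le\beta<1$, the arm is indexable, with Whittle's index
\begin{equation}\label{eq:W}
W_\beta(\omega)=\frac{\omega+I_0}{1+I_0-I_1}.
\end{equation}
More precisely,
\begin{equation}\label{eq:sign}
\sgn\Delta_{\beta,m}(\omega)=\sgn\big(W_\beta(\omega)-m\big)\qquad\text{for all }\omega\in[0,1],\ m\in\mathbb R .
\end{equation}
The index is strictly increasing in $\omega$, with $W_\beta(0)=0$ and $W_\beta(1)=1$.
\end{theorem}

\begin{IEEEproof}
Let $\omega<1$. By Lemma~\ref{lem:basic}(a) and (c), the function $m\mapsto\Delta_{\beta,m}(\omega)$ is continuous, positive for $m<0$, and negative for $m\ge1$. It therefore has a zero in $[0,1)$. By Lemma~\ref{lem:tie}, the ratio~\eqref{eq:W} is well defined and is the only zero. This proves~\eqref{eq:sign}. For $\omega=1$ we have $I_0=I_1=0$, and~\eqref{eq:sign} is Lemma~\ref{lem:basic}(b). Hence $\Pc_\beta(m)=\{\omega:W_\beta(\omega)\le m\}$, so the arm is indexable with index $W_\beta$.

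If $\omega<\omega'$, Lemma~\ref{lem:basic}(d) with $m=W_\beta(\omega)$ gives $\Delta_{\beta,m}(\omega')>0$, that is, $W_\beta(\omega')>W_\beta(\omega)$. The values at $0$ and $1$ come from Lemma~\ref{lem:basic}(b).
\end{IEEEproof}

\vspace{0.5em}

The sign of the correlation matters only when we write out the crossing times. Let $t^+=\max\{t,0\}$.

\begin{corollary}\label{cor:explicit}
\emph{Explicit Form of Whittle's Index}
\begin{itemize}
\item \emph{Case 1: Positively correlated channel ($p_{11}\ge p_{01}$).}
\begin{equation}\label{eq:pos}
W_\beta(\omega)=\begin{cases}
\dfrac{\omega+\sum_{j\ge1}\beta^j(\omega-\Tc^j(0))^+}{1+\sum_{j\ge1}\beta^j(\omega-\Tc^j(0))^+}, & \text{if }\omega<\omega_o,\\[1.2em]
\dfrac{\omega}{1-\beta(p_{11}-\omega)^+}, & \text{if }\omega\ge\omega_o .
\end{cases}
\end{equation}
\item \emph{Case 2: Negatively correlated channel ($p_{11}<p_{01}$).}
\begin{equation}\label{eq:neg}
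W_\beta(\omega)=\begin{cases}
\dfrac{\omega}{1-\beta(\omega-p_{11})^+}, & \text{if }\omega<\omega_o,\\[1.2em]
\dfrac{\omega+\beta(p_{01}-\omega)^+}{1+\beta(p_{01}-\omega)^+-\beta^2(\Tc(p_{11})-\omega)^+}, & \text{if }\omega\ge\omega_o .
\end{cases}
\end{equation}
\end{itemize}
\end{corollary}

\begin{IEEEproof}
Suppose $\rho\ge0$. Then $\Tc^k(0)$ is nondecreasing in $k$ and at most $\omega_o$, while $\Tc^k(1)$ is nonincreasing and at least $\omega_o$. So $k_1=1$ if $\omega<\omega_o$. If $\omega\ge\omega_o$, then $k_0=\infty$ and $k_1\in\{1,\infty\}$.

Suppose $\rho<0$. Over $k\ge1$, the largest value of $\Tc^k(0)$ is $\Tc(0)=p_{01}$, and the largest value of $\Tc^k(1)$ is $\Tc^2(1)=\Tc(p_{11})$. Both are at least $\omega_o$, while $\Tc(1)=p_{11}\le\omega_o$. So $k_0=1$ and $k_1\in\{1,2\}$ if $\omega<\omega_o$. If $\omega\ge\omega_o$, then $k_0\in\{1,\infty\}$ and $k_1\in\{2,\infty\}$.

In each case, substitute in~\eqref{eq:I} and~\eqref{eq:W}.
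\end{IEEEproof}

\vspace{0.5em}

The sum in~\eqref{eq:pos} has finitely many nonzero terms. It is evaluated in Appendix~B.

\section{Whittle's Index under Average Reward Criterion}\label{sec:avg}

The action in a single slot does not affect a long-run average, so one must say which optimal policy defines the passive set. In~\cite{LZ} it is the limit of the discounted optimal policies as $\beta\to1$. Another common choice is to compare the two terms of the optimality equation
\begin{equation}\label{eq:acoe}
J+h(x)=\max\big\{x+xh(p_{11})+(1-x)h(p_{01}),\ m+h(\Tc(x))\big\}.
\end{equation}
The following theorem covers both.

\begin{theorem}\label{thm:avg}
Let $W(0)=0$, and for $\omega>0$ let $W(\omega)$ be given by~\eqref{eq:W}, or equivalently by~\eqref{eq:pos} and~\eqref{eq:neg}, with $\beta=1$. For $m\in\mathbb R$, let $\pi_m$ be the policy that is passive exactly on $\Pc(m)=\{\omega:W(\omega)\le m\}$.
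\begin{itemize}
\item[(i)] As $\beta\uparrow1$, $W_\beta(\omega)$ is nondecreasing and tends to $W(\omega)$. The policies with passive sets $\Pc_\beta(m)$ converge to $\pi_m$ at every belief.
\item[(ii)] If $\rho<1$, then~\eqref{eq:acoe} has a solution $(J,h)$, with $h$ continuous, for which the passive term attains the maximum exactly on $\Pc(m)$.
\item[(iii)] The policy $\pi_m$ maximizes the average reward from every initial belief.
\end{itemize}
The arm is thus indexable under the average reward criterion, with Whittle's index $W$.
\end{theorem}

\begin{IEEEproof}
Part (i) is read off from~\eqref{eq:W}, and the other parts follow by taking a limit in~\eqref{eq:V}. Appendix~A gives the complete argument.
\end{IEEEproof}

\section{Whittle's Index Policy for Stochastically Identical Channels}\label{sec:ident}

Whittle's index policy senses the $K$ channels with the largest indices. For identical channels, the myopic policy senses the $K$ channels with the largest beliefs.

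\begin{corollary}
If all channels have the same rate and the same transition probabilities, the two policies coincide under the discounted reward criterion. They also coincide under the average reward criterion, provided that ties in the index are broken in favor of the larger belief.
\end{corollary}

\begin{IEEEproof}
$W_\beta$ is strictly increasing in $\omega$, so its limit $W$ is nondecreasing.
\end{IEEEproof}

\vspace{0.5em}

This is the equivalence through which~\cite{LZ} transfers results on the myopic policy to Whittle's index policy, such as optimality for $K=1$ and $p_{11}\ge p_{01}$~\cite{Ahmad}. We do not reprove those results or the performance bounds of~\cite{LZ}.

\section{Conclusion}\label{sec:concl}

For a two-state channel, indifference at a belief determines the subsidy through two linear equations, one for each extreme belief. Together with continuity in the subsidy, this gives indexability and the closed-form index in one step. The index is monotone in the discount factor, and its limit is the index under the average reward criterion.

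\section*{Appendix A: Proof of Theorem~\ref{thm:avg}}

\emph{Part (i).} At $\omega=0$ and $\omega=1$ we have $W_\beta(\omega)=W(\omega)=\omega$. Let $0<\omega<1$. If $\omega<\omega_o$, then $k_s$ is finite, because $\Tc^k(s)$ either tends to $\omega_o$ or, when $\rho=-1$, alternates between $0$ and $1$. The crossing times do not depend on $\beta$. So in both cases of~\eqref{eq:I}, $I_s$ is a polynomial in $\beta$, and its coefficients are nonnegative by the definition of $k_s$. By Theorem~\ref{thm:disc},
\[
0<\frac{1}{W_\beta(\omega)}-1=\frac{1-\omega-I_1}{\omega+I_0}.
\]
The right-hand side is therefore nonincreasing in $\beta$, and it tends to its value at $\beta=1$, which is finite and nonnegative. Hence $W(\omega)$ is well defined and $W_\beta(\omega)\uparrow W(\omega)\le1$. By~\eqref{eq:sign}, a belief in $\Pc(m)$ is passive for every $\beta$, and any other belief is active for all $\beta$ close to $1$.

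\emph{Part (ii).} Fix $m$. We first show that the functions $V_{\beta,m}$ have a common Lipschitz constant. If $|\rho|<1$, this follows from Lemma~\ref{lem:basic}(a). If $\rho=-1$, then~\eqref{eq:U} gives
\[
U(0)=(-m)^++\beta U(1),\qquad U(1)=(1-m)^++\beta U(0),
\]
so $0\le U(1)-U(0)\le1$. The slope $1-\beta(U(1)-U(0))$ of $A$ then lies in $[0,1]$. The least Lipschitz constant $\Lambda$ of $U$ is finite and satisfies $\Lambda\le\max\{1,\beta\Lambda\}$ by~\eqref{eq:U}, so $\Lambda\le1$.

We also have $|(1-\beta)V_{\beta,m}(0)|\le\max\{1,|m|\}$. By the Arzel\`a--Ascoli theorem, there is a sequence $\beta\uparrow1$ along which $V_{\beta,m}-V_{\beta,m}(0)$ converges uniformly to a continuous function $h$, and $(1-\beta)V_{\beta,m}(0)$ converges to a number $J$. Subtracting $\beta V_{\beta,m}(0)$ from both sides of~\eqref{eq:V} and taking the limit gives~\eqref{eq:acoe}.

Let $\delta$ be the active term of~\eqref{eq:acoe} minus the passive term. It is the limit of $\Delta_{\beta,m}$ along the sequence. By part (i), $\delta\le0$ on $\Pc(m)$ and $\delta\ge0$ elsewhere. To see that the second inequality is strict, let $W(\omega)>m$, so that $m<1$. If $m<0$, then $\delta(\omega)\ge\omega-m>0$ by Lemma~\ref{lem:basic}(c). If $m\ge0$, then $\omega>0$. Choose $\beta$ with $\Delta_{\beta,m}(\omega)>0$ and, by continuity, $x<\omega$ with $\Delta_{\beta,m}(x)>0$. Then $W(x)\ge W_\beta(x)>m$, so $\delta(x)\ge0$. Since $\delta$ is concave and $\delta(1)=1-m>0$, we get $\delta(\omega)>0$.

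\emph{Part (iii).} Suppose $\rho<1$. Let $\omega(t)$ be the belief in slot $t$, and let $R(t)$ be the reward in that slot, including the subsidy. By part (ii), the bounded variable
\[
R(t)+h(\omega(t+1))-h(\omega(t))-J
\]
has conditional mean at most $0$ under any policy, given the past actions and observations. Under $\pi_m$ this conditional mean is exactly $0$. Summing over $t$ shows that the long-run average reward is at most $J$ under any policy and equals $J$ under $\pi_m$. This holds in expectation, and also almost surely by the strong law for bounded martingale differences.

If $\rho=1$, the channel state $S$ never changes, and $W(\omega)=1$ for all $\omega>0$. Then $\pi_m$ earns $\max\{S,m\}$ in every slot after the first, and no policy can earn more in any slot.

Finally, since $0\le W\le1$, the sets $\Pc(m)$ grow from $\emptyset$ to $[0,1]$, and the least $m$ with $\omega\in\Pc(m)$ is $W(\omega)$.

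\section*{Appendix B: Agreement with the Expressions of Liu and Zhao}

This appendix only translates notation and is not used in the proofs. Formulas~\eqref{eq:pos} and~\eqref{eq:neg} match Theorems~2 and~4 of~\cite{LZ} on inspection, except in the regions where~\cite{LZ} uses the constants $C_1,\dots,C_4$. In those regions $\rho<1$. Put $\gamma=1-\beta\rho$, so that $x-\beta\Tc(x)=\gamma x-\beta p_{01}$.

\begin{itemize}
\item \emph{Case 1: $p_{01}<\omega<\omega_o$.}
\end{itemize}
Let $L=k_0-1$, which is the crossing time $L(p_{01},\omega)$ of~\cite{LZ}. Put $y=\Tc^L(p_{01})$, $c=\omega-\beta\Tc(\omega)$ and $r=1-\beta p_{11}$. Then $\gamma(\omega-x)=c-(x-\beta\Tc(x))$. Taking $x=1$ gives $\gamma(1-\omega)=r-c$. Summing over $x=\Tc^j(0)$, $0\le j\le L$, with weights $\beta^j$ gives $\gamma(\omega+I_0)=n$, where
\[
n=c\,(1+\beta+\dots+\beta^L)+\beta^{L+1}y .
\]
Hence $W_\beta(\omega)=n/(n+r-c)$. At $\beta=1$ this is the expression in~\cite[Theorem~4]{LZ}. The expression in~\cite[Theorem~2]{LZ} is
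\[
\frac{c+\beta(1-\beta)C_2(r-c)}{r-\beta C_1(r-c)},\qquad
C_1=\frac{r(1-\beta^L)}{D},\qquad C_2=\frac{\beta^Ly}{D},
\]
with $D=r(1-\beta^{L+1})+(1-\beta)\beta^{L+1}y$. Multiplying its numerator and denominator by $D/(r(1-\beta))$ turns them into $n$ and $n+r-c$.

\begin{itemize}
\item \emph{Case 2: $p_{11}<\omega<\Tc(p_{11})$.}
\end{itemize}
Now put
\[
n=\beta p_{01}+\omega-\beta\max\{\omega,\Tc(\omega)\},\qquad r=1-\beta(1-p_{01}),\qquad
E=1+\beta(1+\beta)p_{01}-\beta^2\Tc(p_{11}).
\]
The constants of~\cite{LZ} are $C_3=r/E$ and $C_4=\big(\beta(1-\beta)\Tc(p_{11})+\beta^2p_{01}\big)/E$, and they satisfy $1-\beta+\beta C_4=C_3$. Both expressions given for this range in~\cite[Theorem~2]{LZ} equal
\[
\frac{(1-\beta+\beta C_4)\,n}{r-\beta C_3\,n}=\frac{n}{E-\beta n}.
\]
For $\omega\ge\omega_o$ this is the second line of~\eqref{eq:neg}. For $\omega<\omega_o$ we have $n=\gamma\omega$ and $E=\gamma(1+\beta p_{11})$, which gives the first line. Setting $\beta=1$ in $n/(E-\beta n)$ gives the two expressions in~\cite[Theorem~4]{LZ}.

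\begin{thebibliography}{99}

\bibitem{PT} C.~H. Papadimitriou and J.~N. Tsitsiklis, ``The complexity of optimal queuing network control,'' \emph{Math. Oper. Res.}, vol.~24, pp.~293--305, 1999.

\bibitem{Whittle} P.~Whittle, ``Restless bandits: Activity allocation in a changing world,'' \emph{J. Appl. Probab.}, vol.~25A, pp.~287--298, 1988.

\bibitem{LZ} K.~Liu and Q.~Zhao, ``Indexability of restless bandit problems and optimality of Whittle's index for dynamic multichannel access,'' arXiv:0810.4658, 2008. Journal version in \emph{IEEE Trans. Inf. Theory}, vol.~56, pp.~5547--5567, 2010.

\bibitem{Dutta} P.~K. Dutta, ``What do discounted optima converge to? A theory of discount rate asymptotics in economic models,'' \emph{J. Econ. Theory}, vol.~55, pp.~64--94, 1991.

\bibitem{LDF} J.~Le Ny, M.~Dahleh, and E.~Feron, ``Multi-UAV dynamic routing with partial observations using restless bandit allocation indices,'' in \emph{Proc. American Control Conference}, 2008.

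\bibitem{NM20} J.~Ni\~no-Mora, ``A verification theorem for threshold-indexability of real-state discounted restless bandits,'' \emph{Math. Oper. Res.}, vol.~45, pp.~465--496, 2020.

\bibitem{NM26} J.~Ni\~no-Mora, ``Threshold-indexability of restless bandits with real interval state spaces: A performance-metric verification framework and long-run average analysis,'' arXiv:2607.22557, 2026.

\bibitem{LWZ} K.~Liu, R.~Weber, and Q.~Zhao, ``Indexability and Whittle index for restless bandit problems involving reset processes,'' in \emph{Proc. 50th IEEE Conference on Decision and Control}, 2011, pp.~7690--7696.

\bibitem{Mate} A.~Mate, J.~A. Killian, H.~Xu, A.~Perrault, and M.~Tambe, ``Collapsing bandits and their application to public health interventions,'' in \emph{Advances in Neural Information Processing Systems}, 2020.

\bibitem{Liu} K.~Liu, ``Relaxed indexability and index policy for partially observable restless bandits,'' arXiv:2107.11939, 2021.

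\bibitem{Sondik} E.~J. Sondik, ``The optimal control of partially observable Markov processes over the infinite horizon: Discounted costs,'' \emph{Oper. Res.}, vol.~26, pp.~282--304, 1978.

\bibitem{Ross} S.~M. Ross, ``Arbitrary state Markovian decision processes,'' \emph{Ann. Math. Statist.}, vol.~39, pp.~2118--2122, 1968.

\bibitem{Ahmad} S.~H.~A. Ahmad, M.~Liu, T.~Javidi, Q.~Zhao, and B.~Krishnamachari, ``Optimality of myopic sensing in multichannel opportunistic access,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, pp.~4040--4050, 2009.

\end{thebibliography}

\end{document}
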